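\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\lan{\langle}
\def\ran{\rangle}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\ }

\begin{document}

\title{A sharp strong Feller criterion for semilinear SPDEs\\ driven by cylindrical stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification (2020):} 60H15, 60G52, 47D07, 35R60.

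\medskip
\noindent{\bf Key words:} SPDEs with jumps, strong Feller property, gradient estimates, log-Harnack inequality, coupling.

\medskip
\noindent{\bf Abstract:} We determine when a semilinear evolution equation with additive cylindrical $\alpha$-stable noise, $0<\alpha\le2$, is strong Feller for every Lipschitz drift. This happens if and only if a logarithmic integral of the noise coefficients converges. When it converges, we prove a log-Harnack inequality and a gradient estimate, together with a matching lower bound. When it diverges, a small smooth drift destroys the strong Feller property at all times, although the linear equation may have this property. The results apply to semilinear heat equations in any dimension, including those whose noise is analytic in space.

\section{Introduction}

We study the smoothing properties of the transition semigroup $(P_t)$ of the equation
\begin{equation}\label{eq}
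dX_t=AX_t\,dt+F(X_t)\,dt+dZ_t,\qquad X_0=x\in H,
\end{equation}
where $H$ is a real separable Hilbert space and $F:H\to H$ is Lipschitz continuous. Our main results are a necessary and sufficient condition for $(P_t)$ to be strong Feller for all such $F$ (Theorem \ref{main}) and two-sided gradient estimates (Theorem \ref{grad}).

The operator $A$ and the noise are diagonal in an orthonormal basis $(e_n)$:
\begin{equation}\label{noise}
Ae_n=-\gamma_ne_n,\qquad Z_t=\sum_{n\ge1}\beta_nZ^n_te_n .
\end{equation}
Here $\gamma_n,\beta_n>0$, and the $Z^n$ are independent symmetric $\alpha$-stable processes. The standard example is the heat equation with Dirichlet boundary conditions
\begin{equation}\label{heat}
dX(t,\xi)=\big(\triangle X(t,\xi)+\psi(X(t,\xi))\big)dt+dZ(t,\xi),\qquad \xi\in D\subset\R^d .
\end{equation}

This setting is that of Priola and Zabczyk \cite{PZ}. They showed that for $F=0$ the semigroup is strong Feller whenever
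\begin{equation}\label{lin}
\sup_{n\ge1}\,e^{-\gamma_nt}\gamma_n^{1/\alpha}\beta_n^{-1}<\infty\qquad\text{for all }t>0 .
\end{equation}
For bounded Lipschitz $F$, their main result \cite[Theorem 5.9]{PZ} requires much more:
\begin{equation}\label{old}
\alpha\in(1,2),\qquad \beta_n\ge C_1\gamma_n^{1/\alpha-\gamma}\quad\text{for some }\gamma\in[1/\alpha,1).
\end{equation}
Its conclusion is a gradient bound of order $t^{-\gamma}$. The restriction $\gamma<1$ makes the linear gradient bound integrable at $t=0$, so that $F$ can be treated as a perturbation, as in the Gaussian theory \cite[Section 9.4]{DZ}. For \eqref{heat} it forces $d<2\alpha$.

A lower bound of the form \eqref{old} is also assumed in the exponential mixing theorem of Priola, Shirikyan, Xu and Zabczyk \cite{PSXZ}; see also \cite{CG}. Zhang \cite{Zh} covered all $\alpha\in(0,2)$ for a different noise, with one subordinator shared by all coordinates and $\inf_n\beta_n>0$. For independent coordinates, L.~Wang and Zhang \cite{WZ} obtained Harnack inequalities in $\R^d$, with constants depending on $d$. J.~Wang \cite{WJ} treated linear equations with more general cylindrical noise. In the Gaussian case, polynomially decaying coefficients were treated for the Ginzburg--Landau equation by Eckmann and Hairer \cite{EH}. Recently Liu and Xiang used control theory to prove the strong Feller property for a linear heat equation with very degenerate noise \cite{LX1}, and asymptotic gradient estimates for semilinear equations \cite{LX2}.

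It is natural to ask whether \eqref{lin} alone suffices for \eqref{eq}. We show that it does not, and that for every $\alpha\in(0,2]$ the exact condition is
\begin{equation}\label{cond}
\int_1^\infty\frac{h(\lambda)}{\lambda^2}\,d\lambda<\infty,\qquad\text{where}\quad h(\lambda)=\max_{n:\,\gamma_n<\lambda}\log^+\frac1{\beta_n}.
\end{equation}
This allows any polynomial decay of $\beta_n$ in terms of $\gamma_n$, and even $\beta_n=\exp(-\gamma_n/\log^b(2+\gamma_n))$ with $b>1$. To our knowledge the criterion is new also for $\alpha=2$. Necessity refers to the class of all smooth drifts on $H$. We do not decide whether \eqref{cond} is necessary for the local nonlinearities in \eqref{heat}.

Section 2 fixes the notation and the standing assumptions. Section 3 contains two lemmas on stable processes and introduces a function $\Theta$ in terms of which the gradient estimates are expressed.

In Section 4 we state the results and prove the upper bounds. We couple two solutions by shifting some of the jumps of the noise, so that each shifted jump cancels one low coordinate of their difference. The number of controlled modes and the frequency of the shifts tend to infinity in finite time. Several known ideas enter here. Coupling the low modes and letting the high ones dissipate is the basis of asymptotic coupling \cite{Ha,HM}; for its log-Harnack form see \cite{Xu}. Coupling by change of measure and the log-Harnack inequality go back to \cite{ATW,RW}, and a conditionally Gaussian structure of the jumps is used in \cite{Zh,WW,WZ}. The iteration over increasing frequencies is the method of Lebeau and Robbiano \cite{LR}; see \cite{DM} for a logarithmic refinement of it.

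Section 5 shows that the results are sharp. When \eqref{cond} fails, we construct a drift which hands an arbitrarily small signal on to ever quieter modes and keeps it above the noise forever. We then prove the lower gradient bounds.

\section{Preliminaries}

We write $\lan\cdot,\cdot\ran$ and $|\cdot|$ for the inner product and norm of $H$, and $x_n=\lan x,e_n\ran$. By $B_b(H)$ we mean the bounded Borel functions, with the supremum norm $\|\cdot\|_0$. The space $C_b^k(H;H)$ consists of the bounded maps whose Fr\'echet derivatives up to order $k$ are bounded and continuous. Positive constants $C_\alpha,c_\alpha$ depend only on $\alpha$ and may change from line to line. A maximum over the empty set is $0$.

Throughout, $\alpha\in(0,2]$ and $\E e^{iuZ^n_t}=e^{-t|u|^\alpha}$. The following is assumed in the whole paper.

\begin{hypothesis}\label{basic}
The operator $A$ is self-adjoint, \eqref{noise} holds with $\gamma_n,\beta_n>0$ and $\gamma_n\to\infty$, and $\sum_n\beta_n^\alpha/\gamma_n<\infty$.
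\end{hypothesis}

The stochastic convolution $Z_A(t)$ has the c\`adl\`ag coordinates
\begin{equation}\label{za}
Z_A^n(t)=\beta_n\int_0^te^{-\gamma_n(t-s)}dZ^n_s=\beta_n\Big(Z^n_t-\gamma_n\int_0^te^{-\gamma_n(t-s)}Z^n_s\,ds\Big).
\end{equation}
By \cite[Proposition 4.3 and the proof of Theorem 4.5]{PZ}, the summability in Hypothesis \ref{basic} is equivalent to $Z_A(t)\in H$ a.s.\ for $t>0$, and it gives
\begin{equation}\label{mom}
\sup_{t\ge0}\E|Z_A(t)|^p<\infty,\qquad 0<p<\alpha .
\end{equation}
For $\alpha=2$ these facts are elementary. By Fubini's theorem, almost surely $Z_A(t)\in H$ for a.e.\ $t$.

We call $F:H\to H$ \emph{admissible} if it is Lipschitz continuous and $\int_0^T|F(Z_A(s))|ds<\infty$ a.s.\ for all $T>0$. The integrability is just what is needed for the mild form of \eqref{eq} to make sense. It holds if $F$ is bounded, and by \eqref{mom} it holds for every Lipschitz $F$ if $\alpha>1$. The mild solution is $X^x_t=V_t+Z_A(t)$, where $V$ is the unique continuous solution of
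\[
V_t=e^{tA}x+\int_0^te^{(t-s)A}F(V_s+Z_A(s))\,ds,
\]
found path by path with the contraction principle. By uniqueness, $X^x_{t+\cdot}$ is the solution started at $X^x_t$ and driven by $Z_{t+\cdot}-Z_t$. Hence $X$ is a Markov process (cf.\ \cite[Theorem 5.4]{PZ}). We denote its transition probabilities by $p_t(x,\cdot)$, put $P_tf(x)=\E f(X^x_t)$, and define
\[
D_F(t)=\sup\Big\{\frac{|P_tf(x)-P_tf(y)|}{|x-y|}:\ x\ne y,\ f\in B_b(H),\ \|f\|_0\le1\Big\}.
\]
By the semigroup law, $D_F$ is nonincreasing. Our estimates depend on $F$ only through a number $L\ge0$ such that
\begin{equation}\label{one}
\lan F(x)-F(y),x-y\ran\le L|x-y|^2,\qquad x,y\in H .
\end{equation}
One can always take $L=\Lip(F)$.

The relative entropy of two probability measures on $H$ is
\begin{equation}\label{dv}
\Ent(\mu\,|\,\nu)=\sup_{f\in B_b(H)}\Big(\int f\,d\mu-\log\int e^fd\nu\Big).
\end{equation}
It is finite only if $\mu\ll\nu$. With $\|\mu-\nu\|_{TV}=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|$, the inequalities of Pinsker and of Bretagnolle and Huber \cite[Section 2.4]{Ts} read
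\begin{equation}\label{pin}
\|\mu-\nu\|_{TV}\le\sqrt{\tfrac12\Ent(\mu\,|\,\nu)},\qquad \|\mu-\nu\|_{TV}\le1-\tfrac12e^{-\Ent(\mu|\nu)} .
\end{equation}

\section{Stable noise and dissipation}

\subsection{Two lemmas on stable processes}

\begin{lemma}\label{split}
Let $\alpha<2$. There is $s_\alpha>0$ with the following property. For every $\lambda>0$, the process $Z^n$ has the law of the sum of two independent L\'evy processes, one of which is compound Poisson with rate $2\lambda$ and $N(0,\sigma^2)$ jumps, where $\sigma=s_\alpha\lambda^{-1/\alpha}$.
\end{lemma}

\begin{proof}
The L\'evy measure of $Z^n$ is $k_\alpha|z|^{-1-\alpha}dz$ for some $k_\alpha>0$. It suffices that it dominates $2\lambda N(0,\sigma^2)$. With $w=z/\sigma$, this means that $2s_\alpha^\alpha(2\pi)^{-1/2}|w|^{1+\alpha}e^{-w^2/2}\le k_\alpha$ for all $w$. This is true for small $s_\alpha$.
\end{proof}

\begin{lemma}\label{max}
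For all $t,a>0$, the probability $\P(\sup_{s\le t}|Z_A^n(s)|>a)$ is strictly less than $1$, and it is at most $C_\alpha t(\beta_n/a)^\alpha$.
\end{lemma}

\begin{proof}
By \eqref{za}, $\sup_{s\le t}|Z^n_A(s)|\le2\beta_n\sup_{s\le t}|Z^n_s|$. The second assertion follows from L\'evy's maximal inequality, scaling, and the bound $\P(|Z^n_1|>z)\le C_\alpha z^{-\alpha}$.

For the first, fix $b>0$. Divide $[0,t]$ into $N$ intervals, so short that on each of them $Z^n$ stays within $b$ of its initial value with probability at least $1/2$. By symmetry, with conditional probability at least $1/4$ this happens and, in addition, the increment over the interval has sign opposite to that of the initial value. Thus $\P(\sup_{s\le t}|Z^n_s|\le2b)\ge4^{-N}$.
\end{proof}

\subsection{The function $\Theta$}

A perturbation of size $r$ in the $n$-th mode is damped at rate $\gamma_n$, and it is hidden by the noise at rate $(\beta_n/r)^\alpha$. This motivates the definitions
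\begin{equation}\label{theta}
\Lambda(r)=\min_{n\ge1}\max\Big\{\gamma_n,\Big(\frac{\beta_n}r\Big)^\alpha\Big\},\qquad
\Theta(r)=\int_0^r\frac{ds}{s\Lambda(s)},\qquad r>0 .
\end{equation}
Thus $\Theta(r)$ is the time in which the solution of $\dot s=-s\Lambda(s)$, $s(0)=r$, reaches zero. The minimum is attained because $\gamma_n\to\infty$. We fix a minimizer $n(r)$, so that
\begin{equation}\label{nr}
\gamma_{n(r)}\le\Lambda(r),\qquad \beta_{n(r)}^\alpha\le r^\alpha\Lambda(r).
\end{equation}
The function $\Lambda$ is nonincreasing and $\Lambda\ge\min_n\gamma_n>0$. We also put
\[
m(\lambda)=\lambda^{1/\alpha}\max_{n:\,\gamma_n<\lambda}\beta_n^{-1},\qquad\lambda\ge0 .
\]

\begin{lemma}\label{lam}
(i) $m(\Lambda(r))\le1/r$ for all $r>0$.

(ii) Condition \eqref{cond} holds if and only if $\Theta(1)<\infty$. In this case $\Theta$ is an increasing bijection of $(0,\infty)$ onto itself.

(iii) If $\beta_n\ge C_1\gamma_n^{1/\alpha-\gamma}$ for all $n$, with $C_1>0$ and $\gamma\ge1/\alpha$, then \eqref{cond} holds and $\Theta^{-1}(t)\ge C_1(t/\gamma)^\gamma$.
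\end{lemma}

\begin{proof}
By definition, $\Lambda(r)<\lambda$ if and only if $r\,m(\lambda)>1$. Taking $\lambda=\Lambda(r)$ gives (i). Writing $1/\Lambda(s)=\int_{\Lambda(s)}^\infty\lambda^{-2}d\lambda$ and using Fubini's theorem, we get
\[
\Theta(1)=\int_0^\infty\lambda^{-2}\log^+m(\lambda)\,d\lambda .
\]
The function $m$ is locally bounded and vanishes near $0$. For $\lambda\ge1$ we have $h(\lambda)\le\log^+m(\lambda)\le h(\lambda)+\alpha^{-1}\log\lambda$. This proves the equivalence in (ii). Moreover $\Theta(r)\to\infty$ as $r\to\infty$, since $\Lambda\le\Lambda(1)$ on $[1,\infty)$.

For (iii), let $\theta=1/(\alpha\gamma)\in(0,1]$. Then
\[
\max\{\gamma_n,(\beta_n/r)^\alpha\}\ge\gamma_n^{1-\theta}(\beta_n/r)^{\alpha\theta}\ge(C_1/r)^{1/\gamma}.
\]
Hence $\Theta(r)\le\gamma(r/C_1)^{1/\gamma}$.
\end{proof}

\section{Nonlinear stochastic PDEs}

\subsection{Strong Feller property and gradient estimates}

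\begin{theorem}\label{main}
Let $\alpha\in(0,2]$ and assume Hypothesis \ref{basic}. The following are equivalent.

(a) Condition \eqref{cond} holds.

(b) For every admissible $F$ and every $t>0$, the operator $P_t$ maps $B_b(H)$ into Lipschitz continuous functions.

(c) For every $F\in C_b^\infty(H;H)$ there is $t>0$ such that $P_t$ maps $B_b(H)$ into continuous functions.

If \eqref{cond} fails, there are $F\in C_b^\infty(H;H)$ and an open set $U\subset H$ such that $P_t1_U$ is discontinuous at $0$ for every $t>0$. The drift can be taken arbitrarily small in any given $C_b^k$ norm.
\end{theorem}

The quantitative version is the following.

\begin{theorem}\label{grad}
Assume Hypothesis \ref{basic} and \eqref{cond}. Let $t>0$ and $\kappa\in(0,1)$.

(i) If $F$ is admissible and satisfies \eqref{one}, then for all $x,y\in H$
\begin{equation}\label{ent}
\Ent\big(p_t(x,\cdot)\,|\,p_t(y,\cdot)\big)\le\frac{C_\alpha e^{2Lt}}{1-\kappa}\,\frac{|x-y|^2}{\Theta^{-1}(\kappa t)^2}.
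\end{equation}
In particular, the measures $p_t(x,\cdot)$, $x\in H$, are equivalent, and
\begin{equation}\label{up}
D_F(t)\le\frac{C_\alpha e^{Lt}}{(1-\kappa)^{1/2}\,\Theta^{-1}(\kappa t)} .
\end{equation}

(ii) For every $L>0$, the supremum over all $F\in C_b^1(H;H)$ satisfying \eqref{one} obeys
\begin{equation}\label{low}
\sup_FD_F(t)\ge\frac{c_\alpha(1-\kappa)^{1/\alpha}}{\Theta^{-1}(t/\kappa)} .
\end{equation}
\end{theorem}

Thus, for all sequences $(\gamma_n)$, $(\beta_n)$ and for bounded times, the best gradient bound under \eqref{one} is $1/\Theta^{-1}(t)$, up to constant factors and a dilation of time arbitrarily close to $1$. By \eqref{dv}, estimate \eqref{ent} is a log-Harnack inequality.

Lemma \ref{lam}(iii), \eqref{up} with $\kappa=1/2$, and the monotonicity of $D_F$ give the estimate of \cite[Theorem 5.9]{PZ} without the restrictions $\alpha>1$ and $\gamma<1$.

\begin{corollary}\label{poly}
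Let $\alpha\in(0,2]$ and $\beta_n\ge C_1\gamma_n^{1/\alpha-\gamma}$, $n\ge1$, for some $C_1>0$ and $\gamma\in[1/\alpha,\infty)$. If $F$ is admissible and satisfies \eqref{one}, then
\[
|P_tf(x)-P_tf(y)|\le\frac{C(\alpha,\gamma,C_1)\,e^L}{t^\gamma\wedge1}\,\|f\|_0\,|x-y|,\qquad t>0,\ x,y\in H,\ f\in B_b(H).
\]
\end{corollary}

\begin{remark}
The constant in \cite{PZ} depends on $\|F\|_0$, whereas ours depends on $L$ instead. The exponent $\gamma$ is optimal already for $F=0$. Indeed, let $\beta_n=\gamma_n^{1/\alpha-\gamma}$, $t=1/\gamma_n$ and $f(x)=\sin(x_n/c)$, where $c^\alpha=\beta_n^\alpha\int_0^te^{-\alpha\gamma_ns}ds\le\beta_n^\alpha t$. Then $P_tf(x)=e^{-1}\sin(e^{-1}x_n/c)$, so $D_0(t)\ge e^{-2}t^{-\gamma}$.
\end{remark}

The drifts used for \eqref{low} depend on $t$ and may have large Lipschitz constants. For rapidly decaying noise, a single drift with small Lipschitz constant is nearly extremal on the logarithmic scale.

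\begin{proposition}\label{lip}
Assume \eqref{cond} and $\log\Lambda(e^{-u})=o(u)$ as $u\to\infty$. For all $\kappa\in(0,1)$ and $\varepsilon>0$ there is $F$ with $\|F\|_0+\Lip(F)\le\varepsilon$ such that $D_F(t)\ge[\Theta^{-1}(t/\kappa)]^{-\kappa}$ for all sufficiently small $t>0$.
\end{proposition}

\begin{example}
Consider \eqref{heat} on $D=[0,\pi]^d$, with $\psi$ bounded and Lipschitz. Here $H=L^2(D)$, the modes are indexed by $j\in\N^d$, and $\gamma_j=|j|^2$.

(1) Let $\beta_j=|j|^{-\delta}$ with $\delta\ge0$. Hypothesis \ref{basic} holds if and only if $\alpha\delta>d-2$. In all these cases Corollary \ref{poly} applies, with $\gamma=1/\alpha+\delta/2$. There is no further restriction on $d$ or $\alpha$.

(2) Let $\beta_j=e^{-|j|}$. Then $\Lambda(e^{-u})\sim u^2$ and $\Theta(e^{-u})\sim1/u$ as $u\to\infty$. Hence $\limsup_{t\to0}t\log D_F(t)\le1$ for every admissible $F$. By Proposition \ref{lip}, the constant $1$ cannot be lowered, even for small Lipschitz drifts on $H$. For $F=0$, \cite[Theorem 4.16]{PZ} gives the constant $1/4$. So the linear and the nonlinear rates differ.

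(3) Let $\beta_j=\exp(-\gamma_j/\log^b(2+\gamma_j))$ with $b>0$. Then \eqref{lin} always holds, while \eqref{cond} holds if and only if $b>1$. For $b\le1$ the linear equation is strong Feller at all times, but a small smooth perturbation of it is strong Feller at no time.
\end{example}

\subsection{Coupling at a fixed frequency}

For $f,g\in B_b(H)$ and $K\ge0$ we write
\[
g\preceq_Kf\qquad\text{if}\qquad g(x)\le f(y)+K|x-y|^2\ \text{ for all }x,y\in H .
\]
Put $Q_tf=\log P_t(e^f)$. These operators preserve $B_b(H)$, and $Q_{t+s}=Q_tQ_s$. The next result does not use \eqref{cond}.

\begin{proposition}\label{step}
Let $F$ be admissible and satisfy \eqref{one}, and let $\lambda,\tau\ge0$. If $g\preceq_Kf$, then $P_\tau g\preceq_{K'}Q_\tau f$, where
\[
K'=e^{2L\tau}\big(e^{-2\lambda\tau}K+C_\alpha m(\lambda)^2\big).
\]
\end{proposition}

\begin{proof}
Fix $x,y\in H$ and write $X=X^x$. We shall construct a process $Y$ and a random variable $M>0$, with $\log M$ integrable, such that
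\begin{gather}
\E|X_\tau-Y_\tau|^2\le e^{2(L-\lambda)\tau}|x-y|^2,\label{c1}\\
\E[Me^{f(Y_\tau)}]=P_\tau(e^f)(y),\label{c2}\\
-\E\log M\le C_\alpha e^{2L\tau}m(\lambda)^2|x-y|^2.\label{c3}
\end{gather}
This is enough. Indeed, Jensen's inequality and \eqref{c2} give $\E f(Y_\tau)\le Q_\tau f(y)-\E\log M$, while $P_\tau g(x)\le\E f(Y_\tau)+K\E|X_\tau-Y_\tau|^2$.

Let $I=\{n:\gamma_n<\lambda\}$, a finite set. If $I$ is empty, we take $Y=X^y$ and $M=1$; then \eqref{c1} follows from \eqref{energy} below, with no jumps. So let $I$ be nonempty. In the first three steps $\alpha<2$.

\step{I Step. Construction.}
Since $P_t$ depends only on the law of the noise, Lemma \ref{split} allows us to assume that
\[
Z^n_t=\bar Z^n_t+\sigma\sum_{j:\,T_j\le t,\ \iota_j=n}\xi_j,\qquad n\ge1,\qquad\sigma=s_\alpha\lambda^{-1/\alpha}.
\]
Here $T_1<T_2<\dots$ are the points of a Poisson process of rate $2\lambda\,\#I$, the $\iota_j$ are uniform on $I$, the $\xi_j$ are standard normal, and the $\bar Z^n$ are L\'evy processes. All these objects are independent.

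Let $Y$ be the solution started at $y$ and driven by the same noise, except that $\xi_j$ is replaced by $\xi_j+\eta_j$. Such a replacement changes $Z_A$ by a locally bounded $H$-valued function, so $Y$ is well defined path by path. The difference $\rho=X-Y$ is c\`adl\`ag in $H$, with coordinates $\rho^n$. Between the times $T_j$ it is a mild solution of
\[
\rho'=A\rho+F(X)-F(X-\rho),
\]
and at $T_j$ it jumps by $-\sigma\beta_{\iota_j}\eta_je_{\iota_j}$. We choose recursively
\[
\eta_j=\frac{\rho^{\iota_j}_{T_j-}}{\sigma\beta_{\iota_j}} .
\]
Thus at time $T_j$ the coordinate $\iota_j$ of $\rho$ is set to zero and the others are unchanged. The process $\rho$ is adapted to the filtration generated by $\bar Z$ and the marked point process $(T_j,\iota_j,\xi_j)$.

\step{II Step. Contraction.}
Each coordinate of $\rho$ is absolutely continuous between the jumps. Summing the equations for $(\rho^n)^2$ over $n$, we find
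\begin{equation}\label{energy}
\begin{aligned}
|\rho_t|^2=|x-y|^2&+2\int_0^t\Big(\lan F(X_s)-F(Y_s),\rho_s\ran-\sum_n\gamma_n(\rho^n_s)^2\Big)ds\\
&-\sum_{T_j\le t}(\rho^{\iota_j}_{T_j-})^2 .
\end{aligned}
\end{equation}
By \eqref{one}, $|\rho_t|\le e^{Lt}|x-y|$. Hence all terms in \eqref{energy} are integrable, and the $\eta_j$ with $T_j\le\tau$ are bounded by a constant. Since $\rho_{s-}$ is predictable, the compensation formula gives, for any nonnegative numbers $w_n$,
\begin{equation}\label{comp}
\E\sum_{T_j\le t}w_{\iota_j}(\rho^{\iota_j}_{T_j-})^2=2\lambda\int_0^t\sum_{n\in I}w_n\E(\rho^n_s)^2ds .
\end{equation}
So $\phi(t)=\E|\rho_t|^2$ is absolutely continuous, and for a.e.\ $t$
\[
\phi'(t)\le2L\phi(t)-2\sum_{n\notin I}\gamma_n\E(\rho_t^n)^2-2\lambda\sum_{n\in I}\E(\rho^n_t)^2\le2(L-\lambda)\phi(t).
\]
Therefore $\phi(t)\le e^{2(L-\lambda)t}|x-y|^2$, which proves \eqref{c1}.

\step{III Step. Change of measure.}
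Let $J=\#\{j:T_j\le\tau\}$ and
\[
M=\exp\Big(-\sum_{j\le J}\eta_j\xi_j-\frac12\sum_{j\le J}\eta_j^2\Big).
\]
Condition on $\bar Z$ and on all the pairs $(T_j,\iota_j)$. Then $J$ is fixed, $\xi=(\xi_1,\dots,\xi_J)$ is a standard Gaussian vector, and $\eta_j$ is a function of $\xi_1,\dots,\xi_{j-1}$. Moreover $X^y_\tau=\Phi(\xi)$ and $Y_\tau=\Phi(\xi+\eta)$ for one measurable map $\Phi$. The triangular map $\xi\mapsto\xi+\eta(\xi)$ preserves Lebesgue measure, and $Me^{-|\xi|^2/2}=e^{-|\xi+\eta|^2/2}$. This proves \eqref{c2}.

The sum $\sum_{j\le J}\eta_j\xi_j$ is integrable and has mean zero. By \eqref{comp} with $w_n=\beta_n^{-2}$,
\[
-\E\log M=\frac12\E\sum_{j\le J}\eta_j^2\le\frac\lambda{\sigma^2}\max_{n\in I}\beta_n^{-2}\int_0^\tau\phi(s)\,ds\le\frac{m(\lambda)^2}{2s_\alpha^2}\,e^{2L\tau}|x-y|^2 .
\]
This is \eqref{c3}.

\step{IV Step. The case $\alpha=2$.}
Now $Z^n=\sqrt2\,W^n$ for independent Brownian motions $W^n$. Let $Y$ solve \eqref{eq}, starting from $y$, with the additional drift $\lambda\sum_{n\in I}\rho^ne_n$, where $\rho=X-Y$. The energy identity gives $|\rho_t|\le e^{(L-\lambda)t}|x-y|$, and hence \eqref{c1}. The process $Y$ is the solution of \eqref{eq} in which $W^n$, $n\in I$, is shifted by $\int_0^\cdot\eta^n_sds$, where $\eta^n=\lambda\rho^n/(\sqrt2\beta_n)$ is bounded on $[0,\tau]$. The Girsanov density $M$ satisfies \eqref{c2} and
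\[
-\E\log M=\frac12\sum_{n\in I}\E\int_0^\tau(\eta^n_s)^2ds\le\frac18m(\lambda)^2e^{2L\tau}|x-y|^2.\qedhere
\]
\end{proof}

\subsection{Iteration over the frequencies}

\begin{proof}[Proof of Theorem \ref{grad}(i)]
Put $r=\Theta^{-1}(\kappa t)$. For $k\ge1$ let $\lambda_k=\Lambda(re^{-\kappa k})$ and $\tau_k=1/\lambda_k$. The monotonicity of $\Lambda$ and Lemma \ref{lam}(i) give
\[
\sum_{k\ge1}\tau_k\le\int_0^\infty\frac{du}{\Lambda(re^{-\kappa u})}=\frac{\Theta(r)}\kappa=t,\qquad m(\lambda_k)\le\frac{e^{\kappa k}}r .
\]
Let $g\preceq_Kf$ and $N\ge1$. We apply Proposition \ref{step} with $(\lambda,\tau)=(\lambda_k,\tau_k)$ for $k=N,N-1,\dots,1$, and finally with $\lambda=0$ and $\tau=t-\sum_{k\le N}\tau_k$. By the semigroup laws, $P_tg\preceq_{K_N}Q_tf$ with
\[
K_N=e^{2Lt}\Big(e^{-2N}K+\frac{C_\alpha}{r^2}\sum_{k\ge1}e^{-2(k-1)}e^{2\kappa k}\Big).
\]
The series is at most $e^2/(2(1-\kappa))$. Letting $N\to\infty$, we obtain
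\[
P_tg\preceq_{K_*}Q_tf,\qquad K_*=\frac{C_\alpha e^{2Lt}}{(1-\kappa)r^2},
\]
and $K_*$ does not depend on $K$.

If $f$ is bounded and Lipschitz and $\varepsilon>0$, then $f-\varepsilon\preceq_Kf$ with $K=\Lip(f)^2/(4\varepsilon)$. Letting $\varepsilon\to0$, we get
\[
P_tf(x)\le\log P_t(e^f)(y)+K_*|x-y|^2 .
\]
For fixed $x,y$, any $f\in B_b(H)$ is the limit in $L^1(p_t(x,\cdot)+p_t(y,\cdot))$ of uniformly bounded Lipschitz functions. So the inequality holds for all $f\in B_b(H)$. By \eqref{dv} this is \eqref{ent}, and \eqref{up} follows from the first inequality in \eqref{pin}.
\end{proof}

\subsection{Exponential mixing}

The next corollary extends \cite[Theorem 2.8]{PSXZ}. It replaces the polynomial lower bound on $\beta_n$ by \eqref{cond}, and it needs no summability beyond Hypothesis \ref{basic}.

\begin{corollary}
Assume \eqref{cond} and let $F$ be bounded and Lipschitz. Then $(P_t)$ has a unique invariant probability measure $\mu$. For every $p>0$ there are $C,c>0$ such that
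\[
\|p_t(x,\cdot)-\mu\|_{TV}\le Ce^{-ct}(1+|x|^p),\qquad t\ge0,\ x\in H .
\]
\end{corollary}

\begin{proof}
We use Harris' theorem in the form of \cite[Theorem 2.10]{PSXZ}. Suppose that a function $W\ge0$ satisfies $P_1W\le\theta W+K$ with $\theta<1$. Suppose also that $\|p_1(x,\cdot)-p_1(y,\cdot)\|_{TV}$ is bounded away from $1$ on each set $\{W(x)+W(y)\le R\}$. Then, for some $T>0$, the operator $P_T^*$ is a strict contraction of probability measures for the distance $\int(1+W)\,d|\mu_1-\mu_2|$.

We may assume $p<\alpha\wedge1$, and we take $W(x)=|x|^p$. With $\gamma_*=\min_n\gamma_n$ we have
\[
|X^x_1|\le e^{-\gamma_*}|x|+\|F\|_0+|Z_A(1)|,
\]
so the first assumption follows from \eqref{mom}. The second follows from \eqref{ent} and \eqref{pin}. Hence $p_{kT}(x,\cdot)$ converges to the fixed point $\mu$ of $P_T^*$ at the stated rate. In particular $\mu$ is the only $P_T$-invariant probability measure, so $P_t^*\mu=\mu$ for all $t$. Finally, $\|p_t(x,\cdot)-\mu\|_{TV}$ is nonincreasing in $t$.
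\end{proof}

\section{Sharpness}

We fix a function $\varphi\in C^\infty(\R;[0,1])$ with $\varphi=0$ on $(-\infty,1]$ and $\varphi=1$ on $[2,\infty)$.

\subsection{Failure of the strong Feller property}

Let $r_k\downarrow0$, and put $\lambda_k=\Lambda(r_k)$ and $n_k=n(r_k)$ for $k\ge1$. The indices $n_k$ need not be distinct. Let $a_k\in(0,1]$ and $b_k>0$ satisfy
\begin{equation}\label{chain}
\sum_k\frac{b_k}{a_k}<\infty,\qquad\sum_k\lambda_k\Big(\frac{r_k}{a_k}\Big)^\alpha<\infty,\qquad
\ell_k:=\log\frac{b_{k-1}}{6\lambda_ka_k}\ge1\quad(k\ge2).
\end{equation}
We define
\begin{equation}\label{F}
F(x)=\sum_{k\ge1}b_k\,\varphi\Big(\frac{x_{n_k}}{a_k}\Big)e_{n_{k+1}},\qquad U=\{x\in H:\ x_{n_k}>a_k\text{ for some }k\}.
\end{equation}
Then $\|F\|_0+\Lip(F)\le(1+\|\varphi'\|_0)\sum_kb_k/a_k$. The set $U$ is open and $F=0$ outside $U$.

\begin{lemma}\label{casc}
For $t>0$ and $K\ge1$ let
\[
\Omega_K=\Big\{\sup_{s\le t}|Z_A^{n_k}(s)|\le a_k\ \text{ for all }k\ge K\Big\}.
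\]
Then $\P(\Omega_1)>0$ and $\P(\Omega_K^c)\le C_\alpha t\sum_{k\ge K}\lambda_k(r_k/a_k)^\alpha$. If $t<\sum_{k>K}\ell_k/\lambda_k$, then
\begin{equation}\label{gap}
P_t1_U(9a_Ke_{n_K})-P_t1_U(0)\ge\P(\Omega_1)-\P(\Omega_K^c).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\P(\Omega_K^c)$ follows from Lemma \ref{max} and \eqref{nr}. By \eqref{nr} and \eqref{chain} we have $\beta_{n_k}/a_k\to0$, so $\inf\{a_k:n_k=n\}>0$ for every $n$. Thus $\Omega_1$ is an intersection of independent events, one for each mode. Each has positive probability by Lemma \ref{max}, and the probabilities of their complements are summable. Hence $\P(\Omega_1)>0$.

On $\Omega_1$ we have $Z_A(s)\notin U$ for $s\le t$. By uniqueness, $X^0=Z_A$ on $[0,t]$. Therefore $P_t1_U(0)\le1-\P(\Omega_1)$.

Now let $X$ start from $9a_Ke_{n_K}$, and work on $\Omega_K$. Put
\[
s_K=0,\quad t_K=\frac1{\lambda_K},\qquad s_k=s_{k-1}+\frac1{\lambda_k},\quad t_k=t_{k-1}+\frac{\ell_k}{\lambda_k}\quad(k>K).
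\]
Since $\ell_k\ge1$ and $\lambda_k$ is nondecreasing, $t_{k-1}-s_{k-1}\ge1/\lambda_K\ge1/\lambda_k$. In other words, $s_k\le t_{k-1}$. We claim that
\begin{equation}\label{claim}
X^{n_k}_s\ge2a_k\qquad\text{for }s\in[s_k,t_k]\cap[0,t],\quad k\ge K .
\end{equation}
Recall that $\gamma_{n_k}\le\lambda_k$, and that all coordinates of $F$ and of the initial point are nonnegative. For $k=K$ we get $X_s^{n_K}\ge9e^{-1}a_K-a_K\ge2a_K$.

Suppose that \eqref{claim} holds for $k-1$. Let $s\in[s_k,t_k]\cap[0,t]$ and $s'=s\wedge t_{k-1}$. Then $[s'-1/\lambda_k,s']\subset[s_{k-1},t_{k-1}]\cap[0,t]$ and $s-s'\le\ell_k/\lambda_k$. On $[s'-1/\lambda_k,s']$ the coordinate $n_k$ of $F(X)$ is at least $b_{k-1}$. Hence
\[
X^{n_k}_s\ge b_{k-1}\int_{s'-1/\lambda_k}^{s'}e^{-\lambda_k(s-u)}du-a_k\ge\frac{b_{k-1}}{2\lambda_k}e^{-\ell_k}-a_k=2a_k ,
\]
which proves the claim. The intervals $[s_k,t_k]$ cover $[0,\sup_kt_k)$, and $t<\sup_kt_k$. So $X_t\in U$ on $\Omega_K$, and \eqref{gap} follows.
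\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{grad}(i) shows that (a) implies (b), and (b) clearly implies (c). It remains to prove the last assertion, which also shows that (c) implies (a). So suppose that \eqref{cond} fails.

\step{I Step. Choice of the scales.}
By Lemma \ref{lam}(ii), $\int_1^\infty du/\Lambda(e^{-u})=\infty$. By monotonicity,
\[
\sum_{j\ge0}\frac{2^j}{\Lambda(e^{-2^j})}=\infty .
\]
The terms with $\Lambda(e^{-2^j})>4^j$ have a finite sum, and we discard them. For each $N$, the remaining series diverges along some residue class of $j$ modulo $N$. So we can choose successively, for $N=1,2,\dots$, a finite block of remaining indices with the following properties: the indices are at mutual distance at least $N$, they exceed all earlier indices by at least $N$, and their terms add up to at least $1$. Let $u_1<u_2<\dots$ be the corresponding numbers $2^j$, and let $r_k=e^{-u_k}$. Then
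\[
\frac{u_{k+1}}{u_k}\to\infty,\qquad\lambda_k\le u_k^2,\qquad\sum_k\frac{u_k}{\lambda_k}=\infty .
\]

\step{II Step. The drift.}
Take $a_k=e^{-u_k/2}$ and $b_k=e^{-u_{k+1}/4}$. Then $\sum_kb_ka_k^{-i}<\infty$ for every $i\ge0$, and
\[
\sum_k\lambda_k(r_k/a_k)^\alpha\le\sum_ku_k^2e^{-\alpha u_k/2}<\infty,\qquad\ell_k=\frac{u_k}4-\log(6\lambda_k).
\]
After deleting finitely many initial terms we have $\ell_k\ge u_k/8\ge1$. Thus \eqref{chain} holds and $\sum_k\ell_k/\lambda_k=\infty$.

The $i$-th derivative of the $k$-th summand in \eqref{F} has norm at most $\|\varphi^{(i)}\|_0b_ka_k^{-i}$. Hence $F\in C_b^\infty(H;H)$. Deleting more initial terms makes any given norm of $F$ as small as we wish.

Fix any $t>0$. Inequality \eqref{gap} holds for every $K$, so
\[
\liminf_{K\to\infty}P_t1_U(9a_Ke_{n_K})\ge P_t1_U(0)+\P(\Omega_1)>P_t1_U(0).
\]
Since $a_K\to0$, the function $P_t1_U$ is discontinuous at $0$.
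\end{proof}

\subsection{Lower gradient bounds}

\begin{proof}[Proof of Proposition \ref{lip}]
Choose $q>1$ and then $\delta>0$ such that
\[
(1-\delta)q^{-2}>\kappa,\qquad 1-q^{-1}-2\delta\ge(q-1)q^{-2}.
\]
Let $u_k=u_1q^{k-1}$, $r_k=b_k=e^{-u_k}$ and $a_k=e^{-(1-\delta)u_k}$. By assumption, $\log\lambda_k=o(u_k)$. So if $u_1$ is large, both series in \eqref{chain} converge, the drift \eqref{F} satisfies $\|F\|_0+\Lip(F)\le\varepsilon$, and
\[
\ell_k=(1-\delta-q^{-1})u_k-\log(6\lambda_k)\ge q^{-2}(u_{k+1}-u_k)\ge1 .
\]
Consequently
\[
\sum_{k>K}\frac{\ell_k}{\lambda_k}\ge q^{-2}\int_{u_{K+1}}^\infty\frac{du}{\Lambda(e^{-u})}\ge\kappa\,\Theta(r_{K+1}).
\]
For small $t$, choose $K$ with $r_{K+2}\le\Theta^{-1}(t/\kappa)<r_{K+1}$. Then \eqref{gap} applies, and its right-hand side is at least $1/2$ if $t$ is small. Hence
\[
D_F(t)\ge\frac1{18a_K}=\frac1{18}\,r_{K+2}^{-(1-\delta)/q^2}\ge\frac1{18}\,[\Theta^{-1}(t/\kappa)]^{-(1-\delta)/q^2}.
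\]
Since $(1-\delta)/q^2>\kappa$ and $\Theta^{-1}(t/\kappa)\to0$ as $t\to0$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}(ii)]
We rotate the initial perturbation through a prescribed sequence of modes, and use one further mode as a clock.

Let $H_0$ be the span of finitely many $e_n$, and let $\pi$ be the orthogonal projection onto $H_0$. For a measurable path $v:[0,t]\to H_0$ with $|v(s)|=1$, put
\[
g(s)=-\lan Av(s),v(s)\ran,\quad G(s)=\int_0^sg(u)\,du,\quad J(v)=\int_0^te^{\alpha G(s)}\sum_n|\beta_nv_n(s)|^\alpha ds .
\]
The first two steps show that for smooth $v$
\begin{equation}\label{J}
\sup_FD_F(t)\ge e^{-1}J(v)^{-1/\alpha}.
\end{equation}

\step{I Step. A time-dependent linear drift.}
The vector $w=v'+Av+gv$ is orthogonal to $v$. So the skew-symmetric operators
\[
B(s)z=\lan z,v(s)\ran w(s)-\lan z,w(s)\ran v(s),\qquad z\in H_0,
\]
satisfy $Bv=w$. Let $Y$ solve
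\[
dY_s=(A+B(s))Y_s\,ds+\pi\,dZ_s,\qquad Y_0=\varepsilon v(0),
\]
in $H_0$. Since $v'+Av-Bv=-gv$, we have $d\lan Y,v\ran=-g\lan Y,v\ran ds+\lan v,\pi\,dZ\ran$. Thus
\[
e^{G(t)}\lan Y_t,v(t)\ran=\varepsilon+\int_0^te^{G(s)}\lan v(s),\pi\,dZ_s\ran ,
\]
and the last integral has characteristic function $u\mapsto e^{-J(v)|u|^\alpha}$. For
\[
f(x)=\sin\big(e^{G(t)}J(v)^{-1/\alpha}\lan x,v(t)\ran\big)
\]
we obtain
\begin{equation}\label{sin}
\E f(Y_t)=e^{-1}\sin\big(\varepsilon J(v)^{-1/\alpha}\big).
\end{equation}

\step{II Step. An autonomous drift.}
Choose $i$ with $e_i\perp H_0$. Let $\hat B$ be a smooth compactly supported function on $\R$, with values in the skew-symmetric operators on $H_0$, such that $\hat B(e^{-\gamma_is})=B(s)$ for $s\in[0,t]$. For $R>1$ put
\[
F_R(x)=\chi_R(x)\,\hat B(x_i/R)\,\pi x,\qquad\chi_R(x)=1-\varphi\Big(\frac{4\log|\pi x|}{\log R}\Big).
\]
Here $\chi_R=1$ for $|\pi x|\le R^{1/4}$ and $\chi_R=0$ for $|\pi x|\ge R^{1/2}$. Moreover $|\pi x|\,|D\chi_R(x)|\le4\|\varphi'\|_0/\log R$. Therefore $F_R\in C_b^1(H;H)$, and $DF_R(x)$ is the sum of a skew-symmetric operator and an operator of norm at most $C(1/\log R+R^{-1/2})$, with $C$ independent of $x$ and $R$. So $F_R$ satisfies \eqref{one} for large $R$.

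Let $X$ solve \eqref{eq} with drift $F_R$ and initial point $Re_i+\varepsilon v(0)$. Then
\[
X^i_s/R=e^{-\gamma_is}+Z^i_A(s)/R\to e^{-\gamma_is}\qquad(R\to\infty),
\]
uniformly on $[0,t]$, almost surely. The process $\pi X$ solves the equation for $Y$ with $B(s)$ replaced by $B_R(s)=\chi_R(X_s)\hat B(X^i_s/R)$. These operators are uniformly bounded. By Gronwall's lemma, $\sup_{s\le t}|\pi X_s|$ is almost surely bounded uniformly in $R$. Hence $B_R\to B$ uniformly on $[0,t]$, and Gronwall's lemma again gives $\pi X_t\to Y_t$ almost surely.

Consequently $\E f(X_t)$ converges to \eqref{sin}. Comparing the initial points $Re_i+\varepsilon v(0)$ and $Re_i$, we get
\[
\sup_FD_F(t)\ge\frac{|\sin(\varepsilon J(v)^{-1/\alpha})|}{e\,\varepsilon},\qquad\varepsilon>0 .
\]
Letting $\varepsilon\to0$ proves \eqref{J}.

\step{III Step. Choice of the path.}
A step function with values in $\{e_n\}$ and finitely many steps is an a.e.\ limit of smooth unit paths in a fixed space $H_0$. Indeed, one can rotate from each value to the next during a short interval. By dominated convergence, \eqref{J} holds for such step functions as well.

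Let $r>\Theta^{-1}(t/\kappa)$, and put $r_k=re^{-k/\kappa}$ and $\lambda_k=\Lambda(r_k)$ for $k\ge0$. Then
\[
\sum_{k\ge0}\frac1{\lambda_k}\ge\int_0^\infty\frac{du}{\Lambda(re^{-u/\kappa})}=\kappa\,\Theta(r)>t .
\]
So finitely many consecutive intervals of lengths $1/\lambda_0,1/\lambda_1,\dots$ cover $[0,t]$. Let $v=e_{n(r_k)}$ on the interval with index $k$. By \eqref{nr}, $G\le k+1$ on this interval, and
\[
J(v)\le\sum_{k\ge0}e^{\alpha(k+1)}r_k^\alpha=\frac{e^\alpha r^\alpha}{1-e^{-\alpha(1/\kappa-1)}}\le\frac{e^{2\alpha}r^\alpha}{\alpha(1-\kappa)} .
\]
We insert this into \eqref{J} and let $r\downarrow\Theta^{-1}(t/\kappa)$. This gives \eqref{low} with $c_\alpha=e^{-3}\alpha^{1/\alpha}$.
\end{proof}

\end{document}
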